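\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\hQ}{\hat{\mathbf{Q}}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\LSI}{\mathrm{LSI}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Entropy along Schr\"odinger bridges without curvature]{An entropy bound for Schr\"odinger bridges without curvature: the hot gas experiment and the logarithmic Sobolev inequality}
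\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conforti proved that on a compact manifold a positive Bakry--\'Emery curvature forces Schr\"odinger bridges to be exponentially close to equilibrium away from their endpoints. We remove both the curvature and the compactness assumptions. On a complete weighted manifold, bridges relax uniformly in entropy if and only if the invariant measure satisfies a logarithmic Sobolev inequality. We give an explicit bound that controls the law of the whole trajectory on a time window and is equivalent to the logarithmic Sobolev inequality with the same constant. The bound persists when an incompressible drift is added, and in that class it is the best homogeneous bound for all values of the parameters. Finally, for each individual reversible diffusion we identify the best estimate up to a factor $4$ and a shift in time. On every compact manifold the exact rate is the spectral gap.
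\end{abstract}
\maketitle

\section{Introduction and statement of the main results}\label{sec:1}

The \emph{Schr\"odinger problem} \cite{Sch,Leo} asks for the most likely behaviour of a large cloud of independent diffusing particles, a ``hot gas'', whose distribution has been observed at two times. Its solution is the \emph{Schr\"odinger bridge}. This article is about the following question, raised in \cite{Con}.
\begin{itemize}
\item[\textbf{Q}] The gas is observed at times $0$ and $T$. How far from equilibrium can it be in between?
\end{itemize}
Conforti \cite{Con} answered \textbf{Q} on compact manifolds under the Bakry--\'Emery condition, by means of a second order equation for the bridge. Estimates of this kind, now called \emph{entropic turnpike estimates}, were later obtained on noncompact manifolds \cite{CCG} (see also \cite{CT}), for interacting particles \cite{BCGL} and for the kinetic Langevin dynamics \cite{CCGR}. All exponential entropy estimates for bridges of diffusions that we know of assume positive curvature or a strongly convex potential. They do not cover a double-well potential, or a compact hyperbolic surface.

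For the unconditioned gas, the exponential decay of entropy needs no convexity: it is equivalent to the logarithmic Sobolev inequality. We show that the same is true for bridges. The proof does not differentiate the entropy in time. It compares the price of being far from equilibrium at an intermediate time, which hypercontractivity bounds from below, with the total cost of the bridge, which reverse hypercontractivity bounds from above.

\subsection*{Organization of the paper}
The rest of Section \ref{sec:1} contains the statements. Section \ref{sec:2} recalls hypercontractivity and its entropic form, and Section \ref{sec:3} contains the proofs. An elementary lemma is left to the Appendix.

\subsection{The Schr\"odinger problem}
Let $M$ be a complete connected Riemannian manifold without boundary, and $U$ a smooth function such that $\m=e^{-2U}\mathbf{vol}$ is a probability measure. We denote by $(P_t)$ the semigroup of
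\[ \sL=\tfrac12\Delta-\nabla U\cdot\nabla, \]
and by $\bP$ the law on $C([0,T];M)$ of the associated stationary diffusion $(X_t)$. The horizon $T$ plays the role of the parameter $\sigma$ in \cite{Con}. We write $\sH(\cdot|\cdot)$ for the relative entropy and $\sH(\mu)=\sH(\mu|\m)$. The \emph{entropic transportation cost} is
\begin{equation}\label{SP}\tag{SP}
\cT_T(\mu,\nu)=\inf\{\sH(\bQ|\bP):\ (X_0)_\#\bQ=\mu,\ (X_T)_\#\bQ=\nu\}.
\end{equation}
When it is finite, there is a unique minimizer $\hQ$, the Schr\"odinger bridge, and $\hQ$ is a mixture of the pinned laws $\bP(\,\cdot\,|X_0=u,X_T=v)$; see \cite{Leo}. Its marginal at time $t$ is $\mu_t$. The restriction of a path measure $\bQ$ to the window $[s,t]$ is $\bQ_{[s,t]}$. Thus $\sH(\hQ_{[s,t]}|\bP_{[s,t]})$ dominates $\sH(\mu_r)$ for all $r\in[s,t]$, and equals $\sH(\mu_t)$ when $s=t$.

We shall also allow the gas to be stirred. A \emph{stirring} is a family $(V_r)_{r\in[0,T]}$ of smooth compactly supported vector fields, piecewise constant in $r$, with $\mathrm{div}(e^{-2U}V_r)=0$. The diffusion with generator $\sL+V_r\cdot\nabla$ started from $\m$ has all its marginals equal to $\m$, and we may take its law as $\bP$ in \eqref{SP}. There is no stirring unless we say so.

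\subsection{An entropy bound under the logarithmic Sobolev inequality}
For $\lambda>0$ and $0<s\le t<T$ we use the notation
\begin{equation}\label{eq:notation}
x=\sqrt{\sH(\mu)},\qquad y=\sqrt{\sH(\nu)},\qquad a=e^{-\lambda s/2},\qquad b=e^{-\lambda(T-t)/2}.
\end{equation}
Theorem 1.4 of \cite{Con} states that, for compact $M$, the condition $\mathrm{Ric}+2\,\mathrm{Hess}\,U\ge\lambda$ is equivalent to the validity, for all bridges and with $s=t$, of
\begin{equation}\label{eq:conforti}
\sH(\mu_t)\le\frac{(1-b^2)x^2+(1-a^2)y^2-(1-a^2)(1-b^2)\,\cT_T(\mu,\nu)}{1-a^2b^2}.
\end{equation}
Because of this equivalence, a bound that holds without curvature must have a different form. Our hypothesis is
\begin{equation}\tag{$\LSI(\lambda)$}
\Ent_\m(\phi^2)\le\frac2\lambda\int|\nabla\phi|^2\,d\m\qquad\text{for all }\phi\in C_c^\infty(M).
\end{equation}
It follows from the Bakry--\'Emery condition with the same $\lambda$. With some $\lambda>0$, it also holds on every compact manifold, and it survives bounded perturbations of $U$; see \cite{BGL}. Define
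\[
R_\rho(x,y)=\frac{x^2+y^2+2\rho xy}{1-\rho^2},\qquad
G(z)=z^2+\frac{(x-az)_+^2}{1-a^2}+\frac{(y-bz)_+^2}{1-b^2},
\]
and
\begin{equation}\label{eq:Z}
Z=Z_{a,b}(x,y)=\max\{z\ge0:\ G(z)\le R_{ab}(x,y)\}.
\end{equation}
The function $Z$ is homogeneous of degree one in $(x,y)$ and is computed in Lemma \ref{lm:Z}. For instance, if $s=t$, $aZ\le x$ and $bZ\le y$, then
\begin{equation}\label{eq:Zmain}
Z=\big(\sqrt{\alpha x}+\sqrt{\beta y}\,\big)^2,\qquad
\alpha=\frac{\sinh(\lambda(T-t)/2)}{\sinh(\lambda T/2)},\quad \beta=\frac{\sinh(\lambda t/2)}{\sinh(\lambda T/2)}.
\end{equation}

\begin{theorem}\label{thm:main}
Let $\lambda>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\LSI(\lambda)$ holds.
\item For every $T>0$, every stirring and all $\mu,\nu$ of finite entropy, the cost $\cT_T(\mu,\nu)$ is finite and
\begin{equation}\label{eq:main}
\sH(\hQ_{[s,t]}|\bP_{[s,t]})\le Z_{a,b}(x,y)^2\qquad\text{for all }0<s\le t<T.
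\end{equation}
\item Without stirring, every bridge of finite cost satisfies \eqref{eq:main} for $s=t$.
\end{enumerate}
\end{theorem}

Lemma \ref{lm:Z} (iii) turns this into a simple answer to \textbf{Q}.

\begin{cor}\label{cor:simple}
Assume $\LSI(\lambda)$ and $\lambda T\ge2\log2$. Then, with or without stirring,
\begin{equation}\label{eq:simple}
\sqrt{\sH(\mu_t)}\le 2\Big(e^{-\lambda t/2}\sqrt{\sH(\mu)}+e^{-\lambda(T-t)/2}\sqrt{\sH(\nu)}\Big),\qquad 0<t<T.
\end{equation}
For any $T$ and any window, $\sH(\hQ_{[s,t]}|\bP_{[s,t]})^{1/2}\le\max\{2,(1-ab)^{-1}\}\,(ax+by)$.
\end{cor}

The exponent in \eqref{eq:simple} is the one that \eqref{eq:conforti} gives under positive curvature, and no constant depends on the dimension.

\begin{remark}\label{rem:BE}
Let $\rho=e^{-\lambda T/2}$ and $\rho x<y<x/\rho$. Lemma \ref{lm:opt} (ii) below gives $\cT_T(\mu,\nu)\ge(x^2+y^2-2\rho xy)/(1-\rho^2)$. Inserted in \eqref{eq:conforti}, this yields $\sqrt{\sH(\mu_t)}\le\alpha x+\beta y$. The latter is an equality for the Ornstein--Uhlenbeck process when $\mu,\nu$ are translates of $\m$ in the same direction. Comparing with \eqref{eq:Zmain}, we see that dropping the curvature assumption costs the term $2\sqrt{\alpha\beta xy}$.
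\end{remark}

\subsection{Optimality of the bound}
One might expect that this extra term is an artefact, and that the Ornstein--Uhlenbeck process remains the worst case under $\LSI(\lambda)$. This is false.

\begin{theorem}\label{thm:sharp}
Fix $\lambda>0$, $0<s=t<T$ and $x,y\ge0$.
\begin{enumerate}[(a)]
\item There are stirred diffusions on $\R^2$ satisfying $\LSI(\lambda)$, Schr\"odinger bridges $(\mu^j_r)_{r\in[0,T]}$ for them, and numbers $N_j\to\infty$, such that
\[
\frac{\sH(\mu^j_0)}{N_j}\to x^2,\qquad \frac{\sH(\mu^j_T)}{N_j}\to y^2,\qquad \liminf_j\frac{\sH(\mu^j_t)}{N_j}\ge Z_{a,b}(x,y)^2 .
\]
\item If $t=T/2$, $x=y$ and $2\log3\le\lambda T<4\log(1+\sqrt2)$, the same holds without stirring, for suitable complete metrics on $\R^2$. In this case $Z^2=4x^2/\cosh^2(\lambda T/4)$, four times the Ornstein--Uhlenbeck value.
\end{enumerate}
\end{theorem}

By (a), $Z$ is the smallest continuous function of $(x,y)$, homogeneous of degree one, that bounds $\sqrt{\sH(\mu_t)}$ in the class of Theorem \ref{thm:main} (ii). Taking $t=T/2$, $x=y$ and $T\to\infty$ shows that the factor $2$ in \eqref{eq:simple} is optimal in that class.

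For unstirred diffusions we have not determined the best such function outside the range of (b). Whenever \eqref{eq:Zmain} applies, the Ornstein--Uhlenbeck example places it between $Z/2$ and $Z$.

\subsection{The exact rate of relaxation}
Theorem \ref{thm:sharp} concerns the worst diffusion with a given $\lambda$. We now fix $M$ and $U$, with no assumption and no stirring, and ask for the best estimate for this particular diffusion. Let $\theta(t)\in[0,\infty]$ be the smallest constant such that
\[ \sH(\mu_t)\le\theta(t)\big(\sH(\mu)+\sH(\nu)\big) \]
for all bridges of finite cost on $[0,2t]$. It turns out to be governed by
\[ \fq(t)=\sup\{q\ge2:\ \|P_t\|_{L^2(\m)\to L^q(\m)}\le1\}. \]

\begin{theorem}\label{thm:rate}
\begin{enumerate}[(i)]
\item For all $t>0$ we have $\theta(t)\ge1/\fq(t)$. If $\theta(t)<1/2$ for one value of $t$, then $\LSI(\lambda)$ holds with $\lambda=2(1-2\theta(t))/t$.
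\item Assume $\LSI(\lambda)$ and let $\tau=\lambda^{-1}\log3$. For $\tau\le s\le t\le T-\tau$, every bridge of finite cost satisfies
\begin{equation}\label{eq:rate}
\sH(\hQ_{[s,t]}|\bP_{[s,t]})\le4\Big(\frac{\sH(\mu)}{\fq(s-\tau)}+\frac{\sH(\nu)}{\fq(T-t-\tau)}\Big).
\end{equation}
In particular $1/\fq(t)\le\theta(t)\le4/\fq(t-\tau)$ for $t\ge\tau$.
\end{enumerate}
\end{theorem}

There is thus a dichotomy. Either $\theta(t)\ge1/2$ for all $t$, or a logarithmic Sobolev inequality holds and $\theta$ decays exponentially. In the compact setting of \cite{Con} the rate can be identified.

\begin{cor}\label{cor:compact}
Let $M$ be compact and let $\lambda_1$ be the first nonzero eigenvalue of $-2\sL$. There are $C,\tau<\infty$ such that, for all $\mu,\nu$ of finite entropy and $\tau\le s\le t\le T-\tau$,
\[ \sH(\hQ_{[s,t]}|\bP_{[s,t]})\le C\big(e^{-\lambda_1s}\sH(\mu)+e^{-\lambda_1(T-t)}\sH(\nu)\big). \]
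The same constants work for all the products $(M^n,\m^{\otimes n})$. The rate is exact, since $\theta(t)\ge(1+e^{\lambda_1t})^{-1}$. If $\mathrm{Ric}+2\,\mathrm{Hess}\,U\ge\lambda$, then $\lambda_1>\lambda$.
\end{cor}

So the rate $\lambda$ in \eqref{eq:conforti} is strictly improved on every compact manifold.

\section{Hypercontractivity and relative entropy}\label{sec:2}

The material of this section is essentially known, and we include the short arguments that adapt it to our setting. The entropic form of hypercontractivity in Lemma \ref{lm:dual} (i) goes back to \cite{CC,Nair}; see \cite{LCCV} for this and for the reverse inequality. The link between reverse hypercontractivity and the entropic cost, and Lemma \ref{lm:opt} (i) for diffusions on $\R^d$, are due to Conforti and Ripani \cite{CR}. The expression $R_\rho$ also appears in the two-set estimate of \cite{MOS}. The interpolation underlying Schr\"odinger bridges is used in \cite{LL} in the direction opposite to ours, to prove hypercontractivity of the kinetic Langevin semigroup.

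\subsection{Forward and reverse hypercontractivity}
Here $f,g$ denote measurable functions bounded above and bounded away from zero. We put $\|f\|_p=(\int f^pd\m)^{1/p}$ for $p\ne0$, and $\|f\|_0=\exp\int\log f\,d\m$. Under $\LSI(\lambda)$,
\begin{equation}\label{eq:hyp}
\begin{aligned}
\|P_rf\|_q&\le\|f\|_p&&\text{if }1<p\le q,\quad q-1\le e^{\lambda r}(p-1),\\
\|P_rf\|_q&\ge\|f\|_p&&\text{if }q\le p<1,\quad 1-q\le e^{\lambda r}(1-p).
\end{aligned}
\end{equation}
The first line is the theorem of Gross \cite{Gro}, and the second is in \cite[Theorem 3.3]{Bak}.

The same inequalities hold for the transition operators of a stirred diffusion over an interval of length $r$. By composition, it is enough to consider an interval on which $V$ is constant. The operator $V\cdot\nabla$ is skew-symmetric and $\sL$-bounded with relative bound zero. By Trotter's formula, $e^{r(\sL+V\cdot\nabla)}$ is therefore the strong limit in $L^2(\m)$ of $(P_{r/k}e^{(r/k)V\cdot\nabla})^k$. The factors $e^{(r/k)V\cdot\nabla}$ are compositions with an $\m$-preserving flow and leave every $\|\cdot\|_p$ unchanged, so \eqref{eq:hyp} passes to the limit.

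Let $\bP_{r,r'}$ be the law of $(X_r,X_{r'})$, and $c=e^{-\lambda|r'-r|/2}$. H\"older's inequality and its reverse give
\begin{align}
\int f\otimes g\,d\bP_{r,r'}&\le\|f\|_p\|g\|_q&&\text{if }p,q>1,\quad(p-1)(q-1)=c^2,\label{eq:fwd}\\
\int f\otimes g\,d\bP_{r,r'}&\ge\|f\|_p\|g\|_q&&\text{if }p,q\in(0,1),\quad(1-p)(1-q)=c^2.\label{eq:rev}
\end{align}

We also need a classical converse; see for instance \cite[Theorem 3.9]{DS}.

\begin{lemma}\label{lm:stein}
If $\|P_t\|_{2\to q}\le1$ for some $t>0$ and $q>2$, then $\LSI(\lambda)$ holds with $\lambda=2(1-2/q)/t$.
\end{lemma}
\begin{proof}
Stein's interpolation theorem, applied to $\zeta\mapsto P_{\zeta t}$, gives $\|P_{\eps t}\|_{2\to q_\eps}\le1$ with $1/q_\eps=(1-\eps)/2+\eps/q$. Differentiating $\|P_{\eps t}\phi\|_{q_\eps}\le\|\phi\|_2$ at $\eps=0$ yields $(1-2/q)\Ent_\m(\phi^2)\le t\int|\nabla\phi|^2d\m$.
\end{proof}

\subsection{The entropic form}
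Let $\bR$ be a probability measure on $M\times M$ whose two marginals are $\m$. A pair $(p,q)\in[1,\infty]^2$ is \emph{admissible} for $\bR$ if
\[ \sH(\pi|\bR)\ge\tfrac1p\sH(\pi_0)+\tfrac1q\sH(\pi_1) \]
for every $\pi$ of finite entropy, where $\pi_0,\pi_1$ are the marginals of $\pi$. The pairs $(1,\infty)$ and $(\infty,1)$ are always admissible.

\begin{lemma}\label{lm:dual}
\begin{enumerate}[(i)]
\item Let $p,q\in(1,\infty)$. If $\int f\otimes g\,d\bR\le\|f\|_p\|g\|_q$ for all $f,g$, then $(p,q)$ is admissible.
\item Let $p,q>0$. If $\int f\otimes g\,d\bR\ge\|f\|_p\|g\|_q$ for all $f,g$, then any $\mu,\nu$ satisfy
\[ \inf\{\sH(\pi|\bR):\pi_0=\mu,\ \pi_1=\nu\}\le\tfrac1p\sH(\mu)+\tfrac1q\sH(\nu). \]
\end{enumerate}
\end{lemma}
\begin{proof}
The infimum in (ii) is convex in $(\mu,\nu)$. It is weakly lower semicontinuous, because $\sH(\cdot|\bR)$ has compact sublevel sets. Its convex conjugate is $(\varphi,\psi)\mapsto\log\int e^{\varphi}\otimes e^{\psi}d\bR$. By the Fenchel--Moreau theorem it therefore equals
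\[ \sup_{\varphi,\psi\in C_b(M)}\Big\{\int\varphi\,d\mu+\int\psi\,d\nu-\log\int e^\varphi\otimes e^\psi\,d\bR\Big\}. \]
Both claims now follow from $\sup_\varphi\{\int\varphi\,d\mu-\log\|e^\varphi\|_p\}=\sH(\mu)/p$.
\end{proof}

\begin{lemma}\label{lm:opt}
Assume $\LSI(\lambda)$ and allow any stirring.
\begin{enumerate}[(i)]
\item With $\rho=e^{-\lambda T/2}$, we have $\cT_T(\mu,\nu)\le R_\rho(x,y)\le(x^2+y^2)/(1-\rho)$.
\item Let $c=e^{-\lambda|r'-r|/2}<1$, and let $x,z$ be numbers with $0<cx<z<x/c$. The pair
\begin{equation}\label{eq:pq}
p=\frac{(1-c^2)x}{x-cz},\qquad q=\frac{(1-c^2)z}{z-cx}
\end{equation}
is admissible for $\bP_{r,r'}$, and $\dfrac{x^2}p+\dfrac{z^2}q=z^2+\dfrac{(x-cz)^2}{1-c^2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Suppose $x,y>0$, and take $p=(1-\rho^2)x/(x+\rho y)$ and $q=(1-\rho^2)y/(y+\rho x)$. Then $p,q\in(0,1)$, $(1-p)(1-q)=\rho^2$ and $x^2/p+y^2/q=R_\rho(x,y)$. Apply \eqref{eq:rev} and Lemma \ref{lm:dual} (ii), and note that the infimum there is $\cT_T(\mu,\nu)$ when $\bR=\bP_{0,T}$. If $xy=0$, use the exponents of $(x+\eps,y+\eps)$ and let $\eps\to0$.

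(ii) We have $p-1=c(z-cx)/(x-cz)$ and $q-1=c(x-cz)/(z-cx)$. Apply \eqref{eq:fwd} and Lemma \ref{lm:dual} (i). The identity is a direct computation.
\end{proof}

\section{Proofs of the results}\label{sec:3}

\subsection{Proof of Theorem \ref{thm:main}}
The proof rests on one preparatory lemma, which uses only the Markov property of $\bP$.

\begin{lemma}\label{lm:split}
Let $\bQ$ have marginals $\mu,\nu$ at times $0,T$, with $\sH(\bQ|\bP)<\infty$. Let $(p,q)$ be admissible for $\bP_{0,s}$, and $(\bar p,\bar q)$ for $\bP_{T,t}$, where $s\le t$. Then
\[ \sH(\bQ|\bP)\ge\frac{\sH(\mu)}p+\frac{\sH(\nu)}{\bar p}+\Big(\frac1q+\frac1{\bar q}-1\Big)\sH(\bQ_{[s,t]}|\bP_{[s,t]}). \]
\end{lemma}
\begin{proof}
Let $h,h_1,h_2,k_s,k_t$ be the densities of $\bQ_{[s,t]},\bQ_{0,s},\bQ_{T,t},\bQ_s,\bQ_t$ with respect to the corresponding projections of $\bP$. With the convention $0/0=0$, put
\[ D=\frac{h_1(X_0,X_s)}{k_s(X_s)}\;h(X_{[s,t]})\;\frac{h_2(X_T,X_t)}{k_t(X_t)}. \]
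Under $\bP$ and given $X_{[s,t]}$, the two fractions are independent and each has mean at most $1$. Hence $E_\bP D\le1$, and Jensen's inequality gives $\sH(\bQ|\bP)\ge E_\bQ\log D$. The logarithms of all five densities are $\bQ$-integrable. Writing $w^2=\sH(\bQ_{[s,t]}|\bP_{[s,t]})$, we get
\[ \sH(\bQ|\bP)\ge w^2+\big[\sH(\bQ_{0,s}|\bP_{0,s})-\sH(\bQ_s)\big]+\big[\sH(\bQ_{T,t}|\bP_{T,t})-\sH(\bQ_t)\big]. \]
By admissibility and $\sH(\bQ_s)\le w^2$, the first bracket is at least $\sH(\mu)/p-(1-1/q)w^2$. The second is treated in the same way.
\end{proof}

\begin{proof}[Proof of (i) $\Rightarrow$ (ii)]
The function $R_\rho$ increases with $\rho$, and $e^{-\lambda T/2}\le ab$. So Lemma \ref{lm:opt} (i) gives $\cT_T(\mu,\nu)\le R_{ab}(x,y)<\infty$.

Let $w^2=\sH(\hQ_{[s,t]}|\bP_{[s,t]})$. If $w\le\max(ax,by)$, then $w\le Z$ by Lemma \ref{lm:Z} (i). Suppose that $w>\max(ax,by)$. If $aw<x$, take $(p,q)$ from \eqref{eq:pq} with $c=a$ and $z=w$. Otherwise take $(p,q)=(\infty,1)$. In both cases
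\[ \frac{x^2}p+\frac{w^2}q=w^2+\frac{(x-aw)_+^2}{1-a^2}. \]
Choose $(\bar p,\bar q)$ similarly, using $y$ and $b$. Lemma \ref{lm:split} then yields
\[ G(w)\le\cT_T(\mu,\nu)\le R_{ab}(x,y), \]
and therefore $w\le Z$.
\end{proof}

The implication (ii) $\Rightarrow$ (iii) is trivial.

\begin{proof}[Proof of (iii) $\Rightarrow$ (i)]
Let $f$ be a smooth positive probability density, constant outside a compact set. Put $\mu=f\m$ and $\nu=(P_Tf)\m$. The bridge is $f(X_0)\bP$, because this measure attains the trivial lower bound $\sH(\mu)$ for the cost. Thus $z=\sqrt{\sH(\mu_t)}=\sqrt{\Ent_\m(P_tf)}$ does not depend on $T$.

Fix $s=t$ and let $T\to\infty$. Then $b\to0$, and $y\to0$ by ergodicity. Suppose that $z>ax$. For large $T$ we have $\max(ax,by)\le z\le Z$, so $G(z)\le R_{ab}(x,y)$ by Lemma \ref{lm:Z} (i). In the limit,
\[ z^2+\frac{(x-az)_+^2}{1-a^2}\le x^2. \]
This forces $z\le x$, and then the left-hand side equals $x^2+(z-ax)^2/(1-a^2)$, a contradiction.

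Hence $\Ent_\m(P_tf)\le e^{-\lambda t}\Ent_\m(f)$ for all $t>0$. Differentiating at $t=0$ gives $2\lambda\Ent_\m(f)\le\int|\nabla f|^2/f\,d\m$. Take $f$ proportional to $\phi^2+\eps$ and let $\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
In both examples $\m$ is the standard Gaussian measure $\gamma$ on $\R^2$, and $\mu,\nu$ sit far out on opposite sides of the origin. We open a shortcut between the two sides at a large distance from the origin. The bridge prefers the shortcut precisely when $G(z)<R_{ab}(x,y)$.

We may assume $(x,y)\neq(0,0)$. Throughout, $n$ is a large parameter, $N=n^2/2$ and $R=R_{ab}(x,y)$. Since $\gamma(|w|\ge nz)=e^{-Nz^2}$, every probability measure $\eta$ satisfies
\begin{equation}\label{eq:far}
\sH(\eta)\ge Nz^2\,\eta(|w|\ge nz)-\log2 .
\end{equation}

\begin{proof}[Proof of (a)]
Fix $z\in(\max(ax,by),Z)$, so that $G(z)<R$ by Lemma \ref{lm:Z} (i).

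\emph{The reference process.} Choose $\Lambda\ge\lambda$ such that $e^{-\Lambda\min(t,T-t)/2}\le1/n$, and let
\[ \sL=\tfrac\lambda2(\partial_1^2-w_1\partial_1)+\tfrac\Lambda2(\partial_2^2-w_2\partial_2). \]
This generator corresponds to a flat metric and satisfies $\LSI(\lambda)$. Its transition density with respect to $\gamma$ is
\[ K_r(u,w)=k_{e^{-\lambda r/2}}(u_1,w_1)\,k_{e^{-\Lambda r/2}}(u_2,w_2), \]
where $k_c$ is the symmetric Mehler kernel,
\[ \log k_c(\xi,\eta)=\frac{\xi^2}2-\frac{(\xi-c\eta)^2}{2(1-c^2)}-\frac12\log(1-c^2). \]
We note that $\log k_c(\xi,\eta)=O(1)$ when $c\le1/n$, $|\xi|\le1$ and $\eta=O(n)$.

Let $e,e'$ be unit vectors with $ze_1=\min(z,x/a)$ and $ze'_1=-\min(z,y/b)$, and let $\vartheta$ be the angle from $e$ to $e'$. Take a smooth function $\chi$ supported in $(0,4)$ and equal to $1$ on $[1,3]$. The field $W(w)=\vartheta\chi(|w|-nz)\,w^\perp$ preserves $\gamma$. Its time-one map $S$ preserves $|w|$ and is the identity on the disc $A=\{|w|<nz\}$. It sends the unit ball $B$ centred at $(nz+2)e$ onto the unit ball centred at $(nz+2)e'$. We stir with $V_r=\eps^{-1}W$ for $t-\eps\le r<t$, and $V_r=0$ otherwise.

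\emph{The marginals.} Let $I,J$ be the closed unit balls centred at $(nx,0)$ and $(-ny,0)$. Put $\mu=\gamma(\cdot|I)$ and $\nu=\gamma(\cdot|J)$. Then $\sH(\mu)=Nx^2+O(n)$ and $\sH(\nu)=Ny^2+O(n)$.

\emph{The pinned laws.} For $u\in I$ and $v\in J$,
\[ \bP(X_t\in A\,|\,X_0=u,X_T=v)=\frac{E_u[1_A(X_t)K_{T-t}(X_t,v)]}{E_u[K_{T-t}(X_t,v)]}. \]
Fix $n$ and let $\eps\to0$. Rescaling time and using Gronwall's lemma, we see that $X_t-S(X_{t-\eps})\to0$ in probability, uniformly in $u\in I$. The kernel $K_{T-t}$ is bounded and continuous on $\R^2\times J$, and $\gamma(\partial A)=0$. Hence the ratio converges, uniformly on $I\times J$, to
\begin{equation}\label{eq:ratio}
\frac{\int_AK_t(u,w)K_{T-t}(w,v)\,\gamma(dw)}{\int K_t(u,w)K_{T-t}(Sw,v)\,\gamma(dw)}.
\end{equation}
The numerator is at most $K_T(u,v)=\exp\{N(x^2+y^2-R)+O(n)\}$. In the denominator we integrate only over $B$. We have $\log\gamma(B)=-Nz^2+O(n)$, and for $w\in B$
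\begin{align*}
\log K_t(u,w)&=N\Big(x^2-\frac{(x-az)_+^2}{1-a^2}\Big)+O(n),\\
\log K_{T-t}(Sw,v)&=N\Big(y^2-\frac{(y-bz)_+^2}{1-b^2}\Big)+O(n).
\end{align*}
So \eqref{eq:ratio} is at most $\exp\{-N(R-G(z))+O(n)\}$, which tends to $0$.

The bridge is a mixture of these pinned laws. Choosing $\eps=\eps(n)$ small enough, we obtain $\mu_t(A)\to0$. By \eqref{eq:far}, $\liminf\sH(\mu_t)/N\ge z^2$. A diagonal argument with $z\uparrow Z$ concludes the proof.
\end{proof}

\begin{proof}[Proof of (b)]
Let $C=\cosh(\lambda T/4)$. The assumptions on $T$ say that $a^2=b^2\le1/3$ and $C^2<2$. The first gives $2x/C\le x/a$, so that $Z=2x/C$ by Lemma \ref{lm:Z}. The second allows us to fix $z\in(Cx,Z)$. Then $x<z<x/a$ and $G(z)<R$.

\emph{The reference process.} In polar coordinates $(r,\vartheta)$, let
\[ \sL^k=\tfrac\lambda2(\Delta-w\cdot\nabla)+\tfrac k2\chi(r)\,\partial_\vartheta^2, \]
where $\chi\ge0$ is smooth and positive exactly on $(nz,nz+1)$. This is the $\gamma$-reversible generator associated with the complete metric whose inverse is $\lambda\,\mathrm{Id}+k\chi\,w^\perp\otimes w^\perp$. Its Dirichlet form dominates that of $\sL^0$, so $\LSI(\lambda)$ holds.

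Let $\bP^k$ be the stationary law. The law of the radial path $(r_\sigma)_{\sigma\le T}$ does not depend on $k$. Given this path, $\vartheta_0$ is uniform, and $\vartheta_T-\vartheta_0$ is an independent centred Gaussian variable of variance $\int_0^T(\lambda r_\sigma^{-2}+k\chi(r_\sigma))\,d\sigma$.

For $0<\delta<\min(x,z-x,1)$, set
\[ I=\{|r/n-x|\le\delta,\ |\vartheta|\le\delta\},\qquad E=\{X_0\in I,\ X_T\in-I\}. \]
The measure $\hQ=\bP^k(\cdot|E)$ is the Schr\"odinger bridge between its own marginals $\mu,\nu$, and $\cT_T(\mu,\nu)=-\log\bP^k(E)$. Indeed, every competitor is carried by $E$.

Let $F=\{|r_0/n-x|\le\delta,\ |r_T/n-x|\le\delta,\ \max r>nz\}$. On $F$ the variance above tends to infinity with $k$, whereas on $\{\max r\le nz\}$ it does not depend on $k$. Therefore, for every radial event $A$,
\begin{equation}\label{eq:klimit}
\lim_{k\to\infty}\bP^k(E\cap A)=\bP^0(E\cap A\cap\{\max r\le nz\})+(\delta/\pi)^2\,\bP^0(F\cap A).
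\end{equation}

\emph{Large deviations.} By Schilder's theorem and the contraction principle \cite{DZ}, under $\bP^0$ the process $X/n$ satisfies a large deviation principle with speed $N$ and good rate function
\[ \mathcal J(w)=|w_0|^2+\lambda^{-1}\int_0^T|\dot w_\sigma+\tfrac\lambda2w_\sigma|^2\,d\sigma. \]
Its minimum over paths from $(x,0)$ to $(-x,0)$ is $R$. For $0<\sigma<T$, its minimum under the constraints $|w_0|=|w_T|=x$ and $|w_\sigma|=z$ is
\[
z^2+\frac{(x-e^{-\lambda\sigma/2}z)^2}{1-e^{-\lambda\sigma}}+\frac{(x-e^{-\lambda(T-\sigma)/2}z)^2}{1-e^{-\lambda(T-\sigma)}}
=x^2+\frac{\sinh(\lambda T/4)}2\Big[\frac{(z-x)^2}{C-D}+\frac{(z+x)^2}{C+D}\Big],
\]
where $D=\cosh(\lambda(2\sigma-T)/4)\in[1,C)$. The derivative of the bracket in $D$ has the sign of $zD-xC$, which is positive. So this minimum equals $G(z)$ at $\sigma=T/2$ and is strictly larger for every other $\sigma$.

Fix $\eps\in(0,z)$. On the closed set $\{|w_0|=|w_T|=x,\ \max|w|\ge z,\ |w_{T/2}|\le z-\eps\}$ the function $\mathcal J$ attains its minimum, and this minimum exceeds $G(z)$ by the previous paragraph. Since $\mathcal J$ is good and $R>G(z)$, there are $\kappa>0$ and $\delta\le\eps$ such that, for large $n$,
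\[ \bP^0(E)+\bP^0\big(F\cap\{r_{T/2}\le n(z-\eps)\}\big)\le e^{-N(G(z)+\kappa)}. \]
The large deviation lower bound gives $\bP^0(F)\ge e^{-N(G(z)+o(1))}$. Choose $k=k(n)$ large enough. Then \eqref{eq:klimit} and \eqref{eq:far} yield
\[ \limsup\frac{\cT_T(\mu,\nu)}N\le G(z),\qquad\liminf\frac{\sH(\mu_{T/2})}N\ge(z-\eps)^2. \]

\emph{The marginal entropies.} Because of their supports, $\sH(\mu)$ and $\sH(\nu)$ are at least $N(x-\eps)^2$. For an upper bound, take $(p,q)$ from \eqref{eq:pq} with $c=a$. Since $z>x$, we have $q<2$. Lemma \ref{lm:split} gives
\[ \cT_T(\mu,\nu)\ge\frac{\sH(\mu)+\sH(\nu)}p+\Big(\frac2q-1\Big)\sH(\mu_{T/2}), \]
while $G(z)=2x^2/p+(2/q-1)z^2$. Hence $\limsup(\sH(\mu)+\sH(\nu))/N\le2x^2+O(\eps)$. We conclude by a diagonal argument, letting first $\eps\to0$ and then $z\uparrow Z$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rate}}
\begin{proof}[Proof of (i)]
Since $\fq\ge2$, we may assume $\theta(t)<1/2$. Fix $\theta\in(\theta(t),1/2)$ and put $p=1/(1-\theta)$. Let $f$ be bounded above and away from zero, and set
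\[ \pi=\|P_tf\|_2^{-2}\,(f\otimes f)\,\bP_{0,2t}. \]
By reversibility, $\pi$ is a probability measure whose two marginals are equal; call them $\mu$. Apply Lemma \ref{lm:split} to the bridge from $\mu$ to $\mu$ on $[0,2t]$, with $s=t$ and both pairs equal to $(1,\infty)$. We get
\[ \sH(\pi|\bP_{0,2t})\ge\cT_{2t}(\mu,\mu)\ge2\sH(\mu)-\sH(\mu_t)\ge\tfrac2p\sH(\mu). \]
Consequently
\[ 2\log\|P_tf\|_2=2\int\log f\,d\mu-\sH(\pi|\bP_{0,2t})\le2\Big(\int\log f\,d\mu-\frac{\sH(\mu)}p\Big)\le2\log\|f\|_p. \]
Thus $\|P_t\|_{p\to2}\le1$, and by duality $\|P_t\|_{2\to1/\theta}\le1$. Apply Lemma \ref{lm:stein} and let $\theta\downarrow\theta(t)$.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $s'=s-\tau$ and $t'=t+\tau$. Take finite $q_1,q_2\ge2$ such that $\|P_{s'}\|_{2\to q_1}\le1$ and $\|P_{T-t'}\|_{2\to q_2}\le1$. Let $p_1,p_2$ be the conjugate exponents, so that $\|P_{s'}\|_{p_1\to2}\le1$.

\emph{Lower bound on the cost.} By \eqref{eq:hyp}, $\|P_\tau\|_{4/3\to2}\le1$. Hence
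\[ \int f\,P_sg\,d\m=\int P_{s'}f\,P_\tau g\,d\m\le\|f\|_{p_1}\|g\|_{4/3}, \]
and $(p_1,4/3)$ is admissible for $\bP_{0,s}$. Likewise $(p_2,4/3)$ is admissible for $\bP_{T,t}$. Lemma \ref{lm:split} gives
\begin{equation}\label{eq:low}
\cT_T(\mu,\nu)\ge\Big(1-\frac1{q_1}\Big)\sH(\mu)+\Big(1-\frac1{q_2}\Big)\sH(\nu)+\frac12\sH(\hQ_{[s,t]}|\bP_{[s,t]}).
\end{equation}

\emph{Upper bound on the cost.} Now let $f,g$ be the densities of $\mu,\nu$, and put $\mu'=(P_{s'}f)\m$ and $\nu'=(P_{T-t'}g)\m$. The pair $(p_1,2)$ is admissible for $\bP_{0,s'}$. We test it on the measure $f(X_0)\bP_{0,s'}$, whose entropy is $\sH(\mu)$, and find $\sH(\mu')\le2\sH(\mu)/q_1$. In the same way $\sH(\nu')\le2\sH(\nu)/q_2$.

Since $e^{-\lambda(t'-s')/2}\le1/3$, Lemma \ref{lm:opt} (i) provides a coupling $h\,\bP_{s',t'}$ of $\mu'$ and $\nu'$ whose entropy is at most $\frac32(\sH(\mu')+\sH(\nu'))$. By the Markov property and reversibility,
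\[ \bQ=\frac{f(X_0)}{P_{s'}f(X_{s'})}\;h(X_{s'},X_{t'})\;\frac{g(X_T)}{P_{T-t'}g(X_{t'})}\;\bP \]
is a probability measure with marginals $\mu,\mu',\nu',\nu$ at times $0,s',t',T$. Computing its entropy, we obtain
\begin{align*}
\cT_T(\mu,\nu)&\le\sH(\mu)-\sH(\mu')+\tfrac32\big(\sH(\mu')+\sH(\nu')\big)+\sH(\nu)-\sH(\nu')\\
&\le\Big(1+\frac1{q_1}\Big)\sH(\mu)+\Big(1+\frac1{q_2}\Big)\sH(\nu).
\end{align*}
Combining this with \eqref{eq:low} and optimizing over $q_1,q_2$ proves \eqref{eq:rate}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:compact}}
\begin{proof}
For $q\ge2$, a constant $c$ and a function $h$ of mean zero, one has
\[ \|c+h\|_q^2\le c^2+(q-1)\|h\|_q^2; \]
see \cite[Proposition 2.1]{Rio}. On a compact manifold $P_1$ maps $L^2$ boundedly to $L^\infty$. Hence, for some constant $K$ and all $t\ge1$,
\[ \Big\|P_tf-\int f\,d\m\Big\|_\infty^2\le Ke^{-\lambda_1t}\,\mathrm{Var}_\m(f). \]
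These two facts show that $\|P_t\|_{2\to q}\le1$ whenever $t\ge1$ and $(q-1)Ke^{-\lambda_1t}\le1$. As $\fq\ge2$, there is $\kappa>0$ such that $\fq(t)\ge\kappa e^{\lambda_1t}$ for all $t\ge0$.

Lemma \ref{lm:stein} now gives a logarithmic Sobolev inequality, and \eqref{eq:rate} gives the estimate. The logarithmic Sobolev inequality and the bound $\|P_t\|_{2\to q}\le1$ both tensorize \cite{BGL}, which proves the claim about $M^n$.

Let $\phi$ be an eigenfunction for $\lambda_1$. Expanding $\|P_t(1+\eps\phi)\|_q\le\|1+\eps\phi\|_2$ to second order in $\eps$ gives $\fq(t)\le1+e^{\lambda_1t}$. The lower bound on $\theta$ then follows from Theorem \ref{thm:rate} (i).

Finally, under the curvature condition, Bochner's formula gives
\[ (\lambda_1-\lambda)\int|\nabla\phi|^2d\m\ge\int|\mathrm{Hess}\,\phi|^2d\m . \]
The right-hand side is positive, because $M$ is compact and $\phi$ is not constant.
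\end{proof}

\section{Appendix}

\begin{lemma}\label{lm:Z}
Let $a,b\in(0,1)$ and $x,y\ge0$. Put $\rho=ab$, $R=R_\rho(x,y)$, $\alpha=\frac{a(1-b^2)}{1-\rho^2}$ and $\beta=\frac{b(1-a^2)}{1-\rho^2}$.
\begin{enumerate}[(i)]
\item We have $Z\ge\max(ax,by)$ and $G(Z)=R$. If $(x,y)\ne(0,0)$, then $Z>\max(ax,by)$ and $G<R$ on $[\max(ax,by),Z)$.
\item We have
\[
Z=\begin{cases}
(\sqrt{\alpha x}+\sqrt{\beta y})^2&\text{if }aZ\le x,\ bZ\le y,\\[2pt]
ax+\sqrt{\frac{1-a^2}{1-\rho^2}}\,(y+\rho x)&\text{if }aZ\le x,\ bZ\ge y,\\[2pt]
by+\sqrt{\frac{1-b^2}{1-\rho^2}}\,(x+\rho y)&\text{if }aZ\ge x,\ bZ\le y,\\[2pt]
\sqrt R&\text{if }aZ\ge x,\ bZ\ge y.
\end{cases}
\]
Conversely, if $z=(\sqrt{\alpha x}+\sqrt{\beta y})^2$ satisfies $az\le x$ and $bz\le y$, then $Z=z$.
\item $Z\le\max\{2,(1-\rho)^{-1}\}\,(ax+by)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $x=y=0$ is trivial and we exclude it.

(i) By symmetry, suppose $ax\ge by$. Then $y-\rho x\le(1-b^2)y$, so $G(ax)\le x^2+y^2<R$. The function $G$ is convex, of class $C^1$, and tends to infinity. The claims follow, and $Z$ is the only solution of $G=R$ at which $G'>0$.

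(ii) In each case $G$ agrees to first order at $Z$ with a quadratic polynomial, and $Z$ is the larger point at which this polynomial equals $R$. In the first case the polynomial is
\[ \frac{x^2+y^2-2\rho xy}{1-\rho^2}+\frac{1-\rho^2}{(1-a^2)(1-b^2)}\,(z-\alpha x-\beta y)^2, \]
so that $(Z-\alpha x-\beta y)^2=4\alpha\beta xy$. The same computation gives the converse. In the second case the polynomial is $x^2+(z-ax)^2/(1-a^2)$, and $R=x^2+(y+\rho x)^2/(1-\rho^2)$. The third case is symmetric to the second, and in the fourth the polynomial is $z^2$.

(iii) In the first case $Z\le2(\alpha x+\beta y)\le2(ax+by)$.

In the second case $Z\le(1+b)ax+y$, which suffices when $b\ge1/2$. When $b<1/2$ we use $y\le by+b(1-b)Z$ to get
\[ (1-b+b^2)Z\le(1+b)ax+by, \]
and we conclude because $1+b\le2(1-b+b^2)$. The third case is symmetric.

In the fourth case $(1-\rho)Z^2\le x^2+y^2\le Z(ax+by)$.
\end{proof}

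\end{document}
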